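\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\mgn}{\overline{\mathcal{M}}_g^n}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ch}{\operatorname{ch}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Hodge Euler Characteristics and the Signature\\ of Moduli Spaces of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We refine the Bini--Harer formula for the Euler characteristic of $\mgn$ to a formula for each of the integers $\chi^p=\sum_q(-1)^qh^{p,q}(\mgn)$. It holds for all $g$, $n$ and $p$, equivariantly for the symmetric group. From it we obtain, for fixed $n$ and $g\to\infty$, the asymptotics of the signature of $\mgn$ and of every $\chi^p$ with $p\le\varepsilon g$.
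\end{abstract}

\section{Introduction}

The coarse moduli space of stable $n$-pointed curves of genus $g$ is a projective variety of dimension $d=3g-3+n$ with quotient singularities. Its rational cohomology, which is that of the stack $\mgn$, has a Hodge decomposition. Put
$$
\chi^p=\sum_q(-1)^qh^{p,q}(\mgn),\qquad E_g^n(t)=\sum_p(-t)^p\chi^p .
$$
This is Hirzebruch's $\chi_y$-genus at $y=-t$. Its values at $t=1,0,-1$ are the ordinary Euler characteristic $e(\mgn)$, the holomorphic Euler characteristic and the signature. Bini and Harer \cite{BH} found the value at $t=1$. Here we find the whole polynomial.

\paragraph{Related work.}
The formula of \cite{BH} builds on Harer and Zagier \cite{HZ}. It was made equivariant by Gorsky \cite{Go} and Diaconu \cite{Di}, the latter using \cite{GK}. Wang and Zhou \cite{WZ} gave recursions for the orbifold Euler characteristic. None of these numerical invariants sees the Hodge filtration. The Hodge numbers have been computed in low genus; the work of Bergstr\"om, Canning, Petersen and Schmitt \cite{BCPS} reaches $g=6$, $n\le1$. For fixed $g$ and $n\to\infty$ there are asymptotic results of Choi and Kiem \cite{CK} and Cotti \cite{Co}.

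Tonita \cite{Ton} and Givental \cite{Gi} applied Kawasaki's Riemann--Roch theorem to stable maps of any genus, and Huq-Kuruvilla \cite{HK} described how the $\chi_y$-class twists the resulting quantum $K$-theory. This operator formalism gives access to $E_g^n$ in principle, and our use of the inertia stack follows theirs. We know of no earlier explicit formula for $E_g^n$ in arbitrary genus, and of no earlier result on the sign or size of the signature in large genus.

Our asymptotic analysis rests on Aggarwal's estimates \cite{Ag} for intersection numbers, and our sum over loops resembles his treatment of Masur--Veech volumes. The leading term has the shape that Saad, Shenker and Stanford \cite{SSS} derived for Weil--Petersson volumes by a matrix model argument; see also \cite{MZ}.

\paragraph{Results.}
Theorem \ref{main} expresses $E_g^n(t)$, with its $\mathfrak S_n$-action, as a finite sum over graphs of integrals of $\psi$ and $\kappa$ classes. Theorem \ref{sign} shows that, for fixed $n$ and even $d$,
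$$
\operatorname{sign}(\mgn)\sim C_*\,(2\xi_0)^n\,\frac{\Gamma(2g+n-\frac52)}{T_0^{\,2g-2+n}},\qquad \xi_0\approx2.91,\quad T_0\approx8.02,
$$
with explicit constants and $C_*>0$. Thus the signature is eventually positive and grows factorially. Since $T_0>2\pi$, it is exponentially smaller than the Harer--Zagier number. Theorem \ref{forms} gives the asymptotics of each $\chi^p$ with $p\le\varepsilon g$, and shows that its sign is $(-1)^{d-p}$. For $\varepsilon g<p<d-\varepsilon g$ we have the exact formula but no asymptotics.

\paragraph{Outline.}
Section \ref{s2} describes the inertia stack by graphs. Section \ref{s3} proves the exact formula, and Section \ref{s4} the asymptotic ones.

\section{The Graph-type Description of the Inertia Stack}\label{s2}

Let $\mathfrak M$ be the stack of possibly disconnected stable curves with unordered marked points. Its inertia stack $I\mathfrak M$ parameterizes pairs $(C,\sigma)$ with $\sigma\in\Aut(C)$. We describe it by a labelled version of the orbi-graphs of \cite{BH}.

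A \emph{label} is a pair $(N,\eta)$, where $N\ge1$ and $\eta$ is a root of unity. We always write $r$ for the order of $\eta$. The \emph{degree} of the label is $Nr$. Its \emph{monodromy} is $j/r\in\mathbb Q/\mathbb Z$, where $\eta^j=e^{2\pi i/r}$. A label records an orbit of $N$ points on whose cotangent lines $\sigma^N$ acts by $\eta$.

\begin{definition}
An \emph{orbi-graph} $H$ is a finite graph with legs, together with the following data.
\begin{itemize}
\item[\bf OG1)] Each vertex $v$ has a genus $h_v\ge0$ and an order $k_v\ge1$.
\item[\bf OG2)] Each of the $m_v$ half-edges at $v$, legs included, has a label of degree $k_v$. Their monodromies add up to $0$. The two halves of an edge have the same $N$.
\item[\bf OG3)] Each leg is declared \emph{marked}, \emph{branch} or \emph{folded}. Branch legs have $\eta\ne1$, and folded legs have $N$ even.
\item[\bf OG4)] The \emph{size} $X_v=k_v(2h_v-2+m_v)-\sum N$ is positive, where the sum is over the branch legs at $v$.
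\end{itemize}
An edge with labels $(N,\eta),(N,\eta')$ is \emph{rigid} if $\eta\eta'\neq1$. A folded leg is rigid if $\eta\ne1$. We call $H$ rigid if all its edges and folded legs are.
\end{definition}

Let $b_v$ be the number of half-edges at $v$ that belong to edges. The number $-X_v/k_v$ is the Euler characteristic of a hyperbolic orbifold, so it is at most $-1/42$. A branch leg contributes at least $1/2$ to $X_v/k_v$. Hence
\begin{equation}\label{hurw}
k_v\le42X_v,\qquad 2h_v+b_v\le X_v/k_v+2,\qquad k_v(2h_v+m_v)\le170X_v .
\end{equation}
In particular, there are finitely many orbi-graphs of given total size.

For a vertex $v$, let $\mathcal H_v$ be the stack of twisted $\mathbb Z/k_v$-covers, not necessarily connected, of $m_v$-pointed stable curves of genus $h_v$ with the given monodromies \cite{ACV}. It is smooth and proper, the smooth covers are dense in it, and it has degree $k_v^{2h_v-1}$ over $\Mb_{h_v}^{m_v}$. For rigid $H$, let $Z_H\to\prod_v\mathcal H_v$ parameterize, for each edge, an equivariant bijection between the two orbits that it joins. This is an \'etale cover of degree $\prod_eN_e$.

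Given a point of $Z_H$, we glue along these bijections, and we glue $x$ to $\sigma^{N/2}x$ in each folded orbit. We then forget the points over the branch legs and stabilize. A \emph{tail} is a rational component of the quotient curve whose special points are one node and two branch legs labelled $(k/2,-1)$.

\begin{proposition}\label{inertia}
The resulting proper morphism $\coprod_{H\ \mathrm{rigid}}[Z_H/\Aut H]\to I\mathfrak M$ restricts to an isomorphism of dense open substacks. Stabilization contracts exactly the components over the tails. Over each tail there are $k/2$ of them, and each is contracted to a node.
\end{proposition}

\begin{proof}
Let $L,L'$ be the cotangent lines at a node of $C$. The orbit of this node can be smoothed equivariantly if and only if its stabilizer acts trivially on $L\otimes L'$. So the pairs $(C,\sigma)$ with no such node form a dense open substack.

Normalize such a curve. On an orbit of components $\sigma$ has some order $k$, and this orbit is a $\mathbb Z/k$-cover of a connected smooth curve. It gives a vertex. The branches of an orbit of nodes form either two orbits, which gives an edge, or one orbit, which gives a folded leg. The generator of the stabilizer of the node acts on $L\otimes L'$ by $\eta\eta'$ in the first case and by $\eta$ in the second, so the graph is rigid. The orbits of marked points give the marked legs, and the remaining non-free orbits give the branch legs. By Riemann--Hurwitz, $X_v$ is the degree of the log canonical bundle on the orbit of components, so OG4 is stability. This construction is inverse to gluing on the locus of smooth covers.

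Finally, consider a component of a reducible quotient curve in $\mathcal H_v$. It has a node and satisfies $2h-2+m>0$. Its size is therefore positive unless it is a tail, in which case it is $0$. The node of a tail has label $(k,1)$. Two tails cannot meet, since $X_v>0$. So the preimage of a tail consists of $k/2$ rational curves, each joined to stable components at two nodes.
\end{proof}

\section{The Hodge Euler Characteristics of $\mgn$}\label{s3}

For $\pi\in\mathfrak S_n$ let $y_\pi$ be the product of variables $y_N$, one for each cycle of length $N$. Set
$$
\mathcal E=\sum_{2g-2+n>0}\frac{\lambda^{2g-2+n}}{n!}\sum_{\pi\in\mathfrak S_n}y_\pi\sum_{p,q}(-1)^{p+q}\,t^p\operatorname{tr}\bigl(\pi\mid H^{p,q}(\mgn)\bigr).
$$
Let $\Psi_m$ be the substitution $t\mapsto t^m$, $\lambda\mapsto\lambda^m$, $y_N\mapsto y_{mN}$.

Assume that $t$ is not a root of unity. For roots of unity $\eta$ and $\zeta\neq1$, put
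$$
R_N(\eta,u)=\frac{1-t^N\eta e^{Nu}}{1-\eta e^{Nu}},\qquad f_\zeta(u)=R_1(\zeta,u),\qquad f_1(u)=-uR_1(1,u).
$$
Then $\prod_{\zeta^N=\eta}f_\zeta(u)=R_N(\eta,u)$ for $\eta\ne1$, while
$$F_N(u):=\prod_{\zeta^N=1}f_\zeta(u)=-uR_N(1,u).$$
For every $\zeta$ write $\log f_\zeta(u)=\sum_{j\ge0}s_j(\zeta)u^j/j!$, taking the principal value for $s_0(\zeta)$. With $B_j(x)$ the Bernoulli polynomials and $\kappa_j$ the Arbarello--Cornalba classes, define
\begin{align*}
K_k&=\exp\Bigl(\sum_{\zeta^k=1}\sum_{j\ge0}s_j(\zeta)\frac{B_{j+1}(2)}{(j+1)!}\kappa_j\Bigr),\\
P_{N,\eta}(z)&=\exp\Bigl(-\sum_{b=1}^r\sum_{\zeta^N=\eta^b}\sum_{j\ge0}s_j(\zeta)\frac{B_{j+1}(b/r)}{(j+1)!}z^j\Bigr).
\end{align*}
A leg $l$ with label $(N,\eta)$ receives the power series
$$
U_l(z)=\begin{cases}
y_N\,P_{N,\eta}(z)&\text{if $l$ is marked},\\
P_{N,\eta}(z)/R_N(\eta,z/r)&\text{if $l$ is a branch leg},\\
\bigl[P_{N,\eta}(z)\,R_{N/2}(\eta,2z/r)\bigr]_+&\text{if $l$ is folded},
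\end{cases}
$$
where $[\ \cdot\ ]_+$ discards the term in $z^{-1}$. An edge $e$ with labels $(N,\eta),(N,\eta')$ receives
$$
\Delta_e(z,z')=N\Bigl(P_{N,\eta}(z)P_{N,\eta'}(z')R_N(\eta\eta',u)+\frac{\delta_{\eta\eta',1}}{u}\Bigr),\qquad u=\frac zr+\frac{z'}{r'} .
$$
The proof below shows that this is a power series. The weight of an orbi-graph is
$$
W(H)=\prod_vk_v^{2h_v-1}\lambda^{X_v}\int_{\prod_v\Mb_{h_v}^{m_v}}\ \prod_vK_{k_v}\prod_lU_l(\psi_l)\prod_e\Delta_e(\psi_e,\psi_e').
$$

\begin{theorem}\label{main}
Let $\mathcal G=\sum_HW(H)/|\Aut H|$, the sum being over connected orbi-graphs. Then
$$
\mathcal E=\sum_{m\ge1}\frac{\mu(m)}m\,\Psi_m\mathcal G ,
$$
where $\mu$ is the M\"obius function. In particular, for $n\ge1$ the polynomial $E_g^n(t)/n!$ is the coefficient of $\lambda^{2g-2+n}y_1^n$ in $\mathcal G$.
\end{theorem}

\begin{proof}
For a virtual bundle $V=\sum V^\zeta$, decomposed under $\sigma$, put
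$$f(V)=\exp\sum_{\zeta,j}s_j(\zeta)\ch_j(V^\zeta).$$
By the K\"unneth formula, the analogue of $\mathcal E$ for disconnected curves is $\exp\sum_m\Psi_m\mathcal E/m$. Apply the Kawasaki--Riemann--Roch theorem \cite{Ka,To} on $\mathfrak M$ to $\sum_p(-t)^p\Omega^p$, tensored with the flat bundles given by the representations of the symmetric groups. This gives
\begin{equation}\label{krr}
\exp\sum_m\frac{\Psi_m\mathcal E}m=\int_{I\mathfrak M}\lambda^{\deg\omega_{\log}}\,y_\sigma\,f(\Omega_{\mathfrak M}).
\end{equation}
We show that the right-hand side is the sum of $W(H)/|\Aut H|$ over all orbi-graphs. That sum is $\exp\mathcal G$, so the theorem follows by M\"obius inversion.

\emph{Rigid nodes.} By Proposition \ref{inertia} we may integrate over the stacks $Z_H$. On $Z_H$ we have $\Omega_{\mathfrak M}=\sum_v\Omega_v+\sum L\otimes L'$ in $K$-theory. The second sum is over the glued nodes. The term $\Omega_v$ is the cotangent bundle of the moduli stack of the stabilized cover at $v$, pointed by the set $S$ of marked and glued points. A cotangent line of the cover has first Chern class $\psi/r$. So an edge contributes $R_N(\eta\eta',u)$, times $N$ for the choice of gluing, and a folded leg contributes $R_{N/2}(\eta,2\psi/r)$. It remains to push $f(\Omega_v)$ forward from $\mathcal H_v$ to $\Mb_h^m$.

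\emph{The logarithmic cotangent bundle.} We have $\Omega_v^{\log}=R\pi_*\omega^2(S)$. This may be computed before stabilization, since only rational bridges are contracted. Near a special point, $\omega^2(S)$ is spanned by the sections $x^b(dx/x)^2$, with $b\ge1$ on $S$ and $b\ge2$ over a branch leg. For $\zeta^k=1$ and a label $(N,\eta)$, put $\alpha=b/r$, where $1\le b\le r$ and $\eta^b=\zeta^N$. At a branch leg, replace the value $\alpha=1/r$ by $1+1/r$. The $\zeta$-eigensheaf on the quotient is then a $k$-th root of $\omega_{\log}^{2k}(-\sum_ik\alpha_ix_i)$. The formula of Chiodo \cite{Ch} (see also \cite{Ts}) gives
\begin{equation}\label{chiodo}
(j+1)!\,\ch_j(\Omega_v^{\log,\zeta})=B_{j+1}(2)\kappa_j-\sum_iB_{j+1}(\alpha_i)\psi_i^j+\iota_*\Bigl(B_{j+1}(\alpha)\frac{\psi^j-(-\psi')^j}{\psi+\psi'}\Bigr).
\end{equation}
Here $\iota_*$ sums over the nodes of the quotient. Such a node has labels $(N,\eta)$ and $(N,\eta^{-1})$, and $\alpha$ belongs to the branch carrying $\psi$. The corresponding branch $D$ of the boundary of $\mathcal H_v$ is counted with multiplicity $r$, as in the pullback of the boundary of $\Mb_h^m$.

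The first two terms of \eqref{chiodo} contribute $K_k\prod_iP_{N_i,\eta_i}(\psi_i)$ to $f(\Omega_v)$, divided by $R_N(\eta,\psi/r)$ for each branch leg. This follows from $B_{j+1}(x+1)-B_{j+1}(x)=(j+1)x^j$.

\emph{The boundary.} Let $P,P'$ be the series of the two labels at a node. The identity $B_{j+1}(1-x)=(-1)^{j+1}B_{j+1}(x)$ shows that $P(z)P'(-z)=1/F_N(0)$. It also shows that the last term of \eqref{chiodo} contributes
$$-\iota_*\Bigl(\frac1{\psi+\psi'}\log\frac{P(\psi)P'(\psi')}{P(0)P'(0)}\Bigr)$$
to $\log f(\Omega_v)$.

By the residue sequence, $\Omega_v^{\log}-\Omega_v$ has one summand for each orbit of nodes of the stabilized cover. For a node not on a tail the summand is $\mathcal O_D\otimes\mathbb C[\mathbb Z/N]$, up to a flat twist, and the conormal bundle of $D$ has class $u=(\psi+\psi')/r$. For a tail, put $M=k/2$. Contracting a bridge between two nodes $xy=s$ produces a node $xy=s^2$, so the summand is $\mathcal O_{2D}\otimes\mathbb C[\mathbb Z/M]$. In this case $r=1$ and $\psi'=0$. Altogether, the boundary part of $\log f(\Omega_v)$ is $-\iota_*\bigl(\log\Theta/(\psi+\psi')\bigr)$, where
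$$
\Theta=P(\psi)P'(\psi')F_N(u)\quad\text{off the tails},\qquad \Theta=\frac{P_{k,1}(\psi)F_M(2\psi)}{P_{k,1}(0)F_M(0)}\quad\text{for a tail}.
$$
By the self-intersection formula, the exponential of this class is the sum over labelled stable graphs with a factor $(1-\Theta)/(\psi+\psi')$ on each edge; compare \cite[Corollary 4]{JPPZ}. Counted with multiplicity, the stratum of such a graph has degree $\prod_wk^{2h_w-1}\prod_eN_er_e$ over the corresponding stratum of $\Mb_h^m$. An edge not on a tail therefore receives
$$k\frac{1-\Theta}{\psi+\psi'}=N\frac{1-\Theta}{u}=\Delta_e .$$

\emph{Tails.} On a tail, $K_k$ and the two branch legs give the number
$$F_k(0)^{3/2}\,F_M(0)^{-1}\bigl(F_M(0)/F_k(0)\bigr)^2=P_{k,1}(0)F_M(0),$$
where the fractional power is defined by the $s_0(\zeta)$. The factor $k^{-1}$ of the vertex cancels the factor $k$ of the edge, and exchanging the two legs gives a factor $1/2$. So the tail and its edge contribute
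$$
\frac{P_{k,1}(0)F_M(0)-P_{k,1}(\psi)F_M(2\psi)}{2\psi}=\bigl[P_{k,1}(\psi)R_M(1,2\psi)\bigr]_+ .
$$
This is the series of a folded leg with label $(k,1)$, and we replace the tail by such a leg.

Every orbi-graph now arises from exactly one rigid one. The latter is recovered by turning the non-rigid folded legs back into tails and contracting the non-rigid edges. Hence \eqref{krr} equals $\sum_HW(H)/|\Aut H|$.
\end{proof}

\begin{remark}
The integrals in $W(H)$ are given by the Witten--Kontsevich theorem \cite{Ko}. Individual weights may have poles at roots of unity, but each coefficient of $\mathcal G$ is a polynomial in $t$. At $t=1$ we recover $e(\mgn)$. When the cohomology is of Tate type, we obtain every cohomology group as an $\mathfrak S_n$-module. By the formula of Getzler and Kapranov \cite{GK}, $\mathcal E$ also determines the corresponding series for $H_c^*(\mathcal M_g^n)$.
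\end{remark}

\begin{example}
Take $(g,n)=(1,1)$. For $k=1$, the vertex of genus one contributes $-(1+t)/48$, and the rational vertex with a loop contributes $11(1+t)/48$. For $k=2$ there are two graphs: besides the marked leg, one has three branch legs, and the other has a branch leg and a folded leg. Table 1 lists the totals by order. They add up to $1+t$, as they should.
\begin{center}
\begin{tabular}{r|c|c|c|c|c|}
$k$&$1$&$2$&$3$&$4$&$6$\\ \hline
contribution$/(1+t)$&$5/24$&$5/24$&$1/6$&$1/4$&$1/6$\\ \hline
\end{tabular}

\smallskip
{\sc Table 1: The contributions to $E_1^1(t)$}
\end{center}
\end{example}

\section{Asymptotic Formulas in Large Genus}\label{s4}

From now on $n$ is fixed, $g\to\infty$, and $X=2g-2+n$. Consider the entire function
$$
T(\xi)=2\sum_{j\ge1}\frac{4^j(4^j-1)B_{2j}}{(2j)!}\,\frac{\xi^{4j-1}}{(4j-1)!!}=\frac23\xi^3-\frac2{315}\xi^7+\cdots .
$$
Let $\xi_0$ be its smallest positive critical point, whose existence is shown in Lemma \ref{sing}. Put $T_0=T(\xi_0)$.

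\begin{theorem}\label{sign}
As $g\to\infty$ with $3g-3+n$ even,
$$
\operatorname{sign}(\mgn)\sim C_*\,(2\xi_0)^n\,\Gamma(X-\tfrac12)\,T_0^{-X},
$$
where
$$
C_*=\frac1{\pi\xi_0}\sqrt{\frac{T_0}{2\pi|T''(\xi_0)|}}\ \exp\Bigl(-\sum_{j\ge1}\frac{B_{2j}\,(4\xi_0)^{4j}}{4j\,(4j)!}\Bigr).
$$
\end{theorem}

\begin{theorem}\label{forms}
There are $\varepsilon>0$ and functions $\rho$ and $C_n$, holomorphic near $0$ and real on the real axis, with $C_n(0)>0$ and $\rho(t)=\frac5{72}(1+\frac5{84}t+\cdots)$, such that the following hold.
\begin{itemize}
\item[i)] If $p$ is fixed, then
$$(-1)^{d-p}\chi^p\sim C_n(0)\,\Gamma(X-\tfrac12)\Bigl(\frac5{72}\Bigr)^X\frac{(5X/84)^p}{p!}.$$
\item[ii)] Suppose $p\to\infty$ and $p\le\varepsilon g$. Put $\ell(t)=t\rho'(t)/\rho(t)$, and let $\tau$ be the small positive solution of $\ell(\tau)=p/X$. Then
$$(-1)^{d-p}\chi^p\sim C_n(\tau)\,\Gamma(X-\tfrac12)\,\frac{\rho(\tau)^X\,\tau^{-p}}{\sqrt{2\pi X\tau\ell'(\tau)}}.$$
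\end{itemize}
In particular, for large $g$ we have $(-1)^{d-p}\chi^p>0$ for all $0\le p\le\varepsilon g$.
\end{theorem}

Expanding $K_1$ in $\psi$ classes produces exponentially large cancellations. We first absorb this class into a change of coordinate, after which it suffices to know the intersection numbers up to a factor $1+o(1)$. We then locate the singularities of the new coordinate, evaluate the graphs with one vertex, and bound the others.

\subsection{A Change of Coordinate}

Call a vertex \emph{plain} if $k_v=1$. All labels at a plain vertex are $(1,1)$, and all its legs are marked. From now on $P=P_{1,1}$. An edge between plain vertices carries
$$\Delta(z,z')=\frac{1-P(z)P(z')f_1(z+z')}{z+z'}.$$
If $K_1=\exp\sum_j\gamma_j\kappa_j$, then $Y(z):=\exp(-\sum_j\gamma_jz^j)$ equals $P(z)/f_1(z)$.

For $Q=\sum q_jz^j$, put $\widehat Q(x)=\sum q_jx^{2j+1}/(2j+1)!!$, and similarly in two variables. Let $A=2\,\widehat{zY}$, so that $A'=2x\widehat Y$. Choose an odd series $w(x)$ with $\frac23w^3=A(x)$, and let $x=\phi(w)$ be its inverse. Put
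$$
\beta(w_1,w_2)=\frac12\log\frac{(\phi(w_1)-\phi(w_2))(w_1+w_2)}{(\phi(w_1)+\phi(w_2))(w_1-w_2)} .
$$
This is the part of $\log\frac{\phi(w_1)-\phi(w_2)}{w_1-w_2}$ which is odd in each variable. Define a linear functional by
$$
\Bigl\langle\prod_{i=1}^mw_i^{2d_i+1}\Bigr\rangle_h=\prod_i(2d_i+1)!!\int_{\Mb_h^m}\prod_i\psi_i^{d_i}.
$$
It vanishes unless the total degree is $3(2h-2+m)$.

\begin{lemma}\label{airy}
The integral $\int_{\Mb_h^m}K_1\prod_iQ_i(\psi_i)$ is the sum, over stable graphs $G$ of type $(h,m)$ and with weights $1/|\Aut G|$, of the following numbers: place $\widehat Q_i(\phi(w))$ on the $i$-th leg and $\beta$ on each edge, and apply $\langle\ \rangle_{h_v}$ at each vertex.
\end{lemma}

\begin{proof}
Consider the Eynard--Orantin recursion for the form $\frac12dA$, the involution $x\mapsto-x$ and the kernel $dx_1dx_2/(x_1-x_2)^2$. For $m\ge1$, its correlators are, by \cite{Ey},
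$$
\omega_{h,m}=\sum_{d_1,\dots,d_m}\int_{\Mb_h^m}K_1\prod_i\psi_i^{d_i}\ \prod_i\frac{(2d_i+1)!!\,dx_i}{x_i^{2d_i+2}}.
$$
So our integral is the residue of $\omega_{h,m}\prod_i\widehat Q_i(x_i)$ at the origin.

The recursion does not depend on the coordinate. In the coordinate $w$ its data are $w^2dw$, $w\mapsto-w$ and
$$\frac{dw_1dw_2}{(w_1-w_2)^2}+d_1d_2\log\frac{\phi(w_1)-\phi(w_2)}{w_1-w_2}.$$
For such data, the graph expansion of \cite{DOSS} writes $\omega_{h,m}$ as a sum over stable graphs with $\psi$ integrals at the vertices. An edge with exponents $(a,b)$ carries $(2a-1)!!(2b-1)!!$ times the coefficient of $w_1^{2a}w_2^{2b}dw_1dw_2$ in the regular part of the kernel. A leg with exponent $a$ carries a form with principal part $(2a+1)!!\,dw/w^{2a+2}$. Taking residues proves the lemma for $m\ge1$.

For $m=0$, use the case $m=1$ with $Q=zY$, for which $\widehat Q=w^3/3$. On $\Mb_h^1$ the class $K_1Y(\psi_1)$ is the pullback of $K_1$. By the dilaton equation, both sides are then $2h-2$ times those for $m=0$.
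\end{proof}

\subsection{The Dominant Singularities}

We treat two cases together: $t=-1$ with $\nu=4$, and $|t|\le t_0$ with $\nu=2$, where $t_0$ is small. All estimates are uniform in $t$, and $C$ denotes a constant which may change from line to line.

The transforms $A,\widehat P,\widehat\Delta$ converge on as large a polydisc as we wish. For $t=-1$ the series $\log f_1$ is even, so $P=2^{-1/2}$ and the transforms are entire. For $|t|\le e^{-L}/2$ the function $\log(1-te^u)$ is bounded on $|u|\le L$, so the coefficients of $\log P$ are $O(j!L^{-j})$. Such a bound on the coefficients of total degree $j$ survives products, exponentials and division by $z+z'$, if $L$ is replaced by $L/2$. Since $(i+j)!\le(2i+1)!!(2j+1)!!$, the transforms converge when all variables satisfy $|x|^2<L/2$.

Let $\mathbb D=\{(\omega,\sqrt{1-\omega^\nu}):|\omega|\le1\}$, a closed disc in the smooth curve $\varsigma^2=1-\omega^\nu$. Call a power series in $\omega$ \emph{tame} if it extends holomorphically to a neighbourhood of $\mathbb D$ in this curve. By singularity analysis \cite[Chapter VI]{FS}, the coefficients of a tame series are $O((j+1)^{-3/2})$ times its supremum on that neighbourhood. Applying this twice, a function holomorphic near $\mathbb D^2$ has coefficients $O((i+1)^{-3/2}(j+1)^{-3/2})$.

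\begin{lemma}\label{sing}
There is a critical point $x_0$ of $A$ such that $\varphi(\omega)=\phi(w(x_0)\omega)$ is tame and univalent near $\mathbb D$. For $\epsilon^\nu=1$ we have $\varphi(\epsilon\omega)=\epsilon\varphi(\omega)$. As $\omega\to1$,
\begin{equation}\label{sqrt}
\log\frac{\varphi(\omega)}{x_0}\sim-\sqrt{\frac{6(1-\omega)}c},\qquad c=-\frac{x_0^2A''(x_0)}{A(x_0)}\ne0 .
\end{equation}
For $t=-1$ we have $x_0=\sqrt2\,\xi_0$ and $A(x_0)=T_0$. Near $t=0$ the point $x_0$ is holomorphic in $t$, and at $t=0$ we have $x_0=i\sqrt{12}\,\pi/3$ and $A(x_0)=-72i/5$. At $t=-1$ and $t=0$, the number $c$ is positive.
\end{lemma}

\begin{proof}
We use the following criterion. Suppose that, in a coordinate $s$ defined near $|s|\le1$, the function $A$ is a multiple of $s^3a(s^\nu)$. Suppose that $a$ has real coefficients and no zero in the closed unit disc, that $s=1$ is critical, and that for some $\delta>0$
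\begin{equation}\label{crit}
|a(e^{i\theta})|\ge|a(1)|+\delta(1-\cos\theta).
\end{equation}
Then $\omega=s\,(a(s^\nu)/a(1))^{1/3}$ has a single zero in $|s|\le1$. On $|s|=1$ it satisfies $|\omega|>1$, except where $s^\nu=1$. By the argument principle, it has a holomorphic inverse with values in $|s|<1$ near each point of $|\omega|\le1$ with $\omega^\nu\neq1$. By \eqref{crit}, $s=1$ is a nondegenerate local maximum of $\omega$ on the real axis. So near $\omega=1$ the inverse is a holomorphic function of $\sqrt{1-\omega}$ with negative derivative. In both cases below this gives tameness, univalence, \eqref{sqrt} and $c>0$. It also shows that there is no critical point with $0<s<1$.

\emph{The case $t=-1$.} Here $zY=2^{-1/2}\tanh(z/2)$, so $A(x)=T(x/\sqrt2)$. Write $T=\frac23\xi^3\sum_j(-1)^ja_j\xi^{4j}$. Then
$$
a_0=1,\quad a_1=\frac1{105},\quad a_2=\frac2{5\cdot11!!},\quad a_3=\frac{17}{105\cdot15!!},\quad a_4=\frac{62}{945\cdot19!!}.
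$$
The partial fraction expansion of $\tanh$ gives $0<a_{j+1}/a_j\le4/(\pi^2(4j+5)(4j+7))$. The alternating series for $T'/(2\xi^2)$ equals $0.005\ldots$ at $\xi^4=71$ and $-0.001\ldots$ at $\xi^4=72$. Take a zero $\xi_0$ in between, and put $s=\xi/\xi_0$ and $\alpha_j=a_j\xi_0^{4j}$. Then $a(u)=\sum_j\alpha_j(-u)^j$, where
$$
0.676<\alpha_1<0.686,\quad0.193<\alpha_2<0.1995,\quad0.0285<\alpha_3<0.03,\quad\alpha_4<0.0027,
$$
and $\alpha_{j+1}\le\alpha_j/16$ for $j\ge4$. The coefficients of $q(u)=(1+u/4)a(u)$ therefore satisfy
$$
q_1<-0.42,\quad q_2<0.031,\quad q_3<0.022,\quad q_4<0,\quad\sum_{j\ge5}j^2|q_j|<0.02 .
$$
Since $0\le1-\cos j\theta\le j^2(1-\cos\theta)$, we get
$$\operatorname{Re}q(e^{i\theta})-q(1)\ge(0.42-0.124-0.198-0.02)(1-\cos\theta).$$
As $q(1)>0$, the real part of $q$ is positive on the disc, so $a$ has no zero there. The inequality $|a|\ge\frac45\operatorname{Re}q$ on the circle gives \eqref{crit}. The criterion applies, and shows in particular that $\xi_0$ is the smallest positive critical point.

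\emph{The case $t=0$.} Here $P=e^{z/24}$ and $zY=e^{25z/24}-e^{z/24}$. With $x=i\sqrt{12}\,\vartheta$, the transform of $e^{j^2z/24}$ is $i\sqrt{12}\,\sin(j\vartheta)/j$. Put $\sin\vartheta=\frac{\sqrt3}2s$. Then
$$A=2i\sqrt{12}\,\bigl(\tfrac15\sin5\vartheta-\sin\vartheta\bigr)=-\tfrac{36}5\,i\,s^3(5-3s^2),$$
and the criterion applies with $a(u)=5-3u$.

\emph{Small $t$.} At $t=0$, the map $x\mapsto(\omega,\sqrt{1-\omega^2})$ is biholomorphic from a neighbourhood of $\varphi(\mathbb D)$ to a neighbourhood of $\mathbb D$. The nondegenerate critical points $\pm x_0$ move holomorphically with $t$. With $\omega=w(x)/w(x_0)$, the function $1-\omega^2$ still has just two zeros there, both double. So its square root, and with it the whole map, varies holomorphically with $t$. For small $t$ the map remains invertible over a fixed neighbourhood of $\mathbb D$.
\end{proof}

\subsection{Graphs With One Vertex}

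Put $A_0=A(x_0)$, and use the variable $\omega=w/w(x_0)$ from now on. By \cite[Proposition 1.2 and Theorem 1.5]{Ag}, if $\sum d_i=3h-3+m$, then
$$
\frac{24^h\,h!}{(6h+2m-5)!!}\Bigl\langle\prod_{i=1}^m w_i^{2d_i+1}\Bigr\rangle_h
$$
is at most $(3/2)^{m-1}$, and it tends to $1$ uniformly as $h\to\infty$ with $m=o(\sqrt h)$. Replacing $(h,m)$ by $(h-1,m+2)$ multiplies $(6h+2m-5)!!/(24^hh!)$ by $24h/(6h+2m-5)$. Let $V=2h-2+m$. With Stirling's formula we obtain
\begin{equation}\label{agg}
0\le A_0^V\Bigl\langle\prod_i\omega_i^{2d_i+1}\Bigr\rangle_h\le C\,3^m\,\Gamma(V),\qquad A_0^V\Bigl\langle\prod_i\omega_i^{2d_i+1}\Bigr\rangle_h\sim\frac{2^m\,\Gamma(V)}{4\pi},
\end{equation}
the second relation holding uniformly for $m=o(\sqrt V)$.

Let
$$J(\omega_1,\omega_2)=\beta+\widehat\Delta(\varphi(\omega_1),\varphi(\omega_2))=\sum J_{ij}\omega_1^i\omega_2^j .$$

\begin{lemma}\label{edge}
The series $\sum|J_{ij}|\omega^{i+j}$ is dominated coefficientwise by $-\frac14\log(1-\omega^\nu)+C\sum_{j\ge1}j^{-3/2}\omega^j$. For $I\ge3$ we have $\sum_{i\le I}\sum_j|J_{ij}|\le C\log I$. For fixed $j$, the series $\sum_iJ_{ij}\omega^i$ is tame.
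\end{lemma}

\begin{proof}
The series
$$
\Lambda(\omega_1,\omega_2)=-\sum_{\epsilon^\nu=1}\log\frac{\sqrt{1-\epsilon\omega_1}+\sqrt{1-\epsilon\omega_2}}2
$$
has nonnegative coefficients. The functions $\sqrt{1-\epsilon\omega}$ are tame, and they are local coordinates at the branch points. Since $\varphi$ is univalent, $e^{-\Lambda}(\varphi(\omega_1)-\varphi(\omega_2))/(\omega_1-\omega_2)$ is holomorphic and nowhere zero near $\mathbb D^2$. Hence $J$ differs by a function holomorphic near $\mathbb D^2$ from
$$J^+=\tfrac12\bigl(\Lambda(\omega_1,\omega_2)-\Lambda(\omega_1,-\omega_2)\bigr),$$
which has nonnegative coefficients. The three claims now follow from three facts: $J^+(\omega,\omega)+\frac14\log(1-\omega^\nu)$ is tame; $J^+(1-1/I,1)=O(\log I)$; and $J^+$ is holomorphic near $\mathbb D\times\{0\}$.
\end{proof}

\begin{proposition}\label{one}
Fix odd tame series $Q_1,\dots,Q_m$. Let $S_l$ be the value of a vertex of size $V\equiv m\pmod 2$ with these series on its legs and with $l$ loops carrying $J$. Then, as $V\to\infty$,
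$$
A_0^V\sum_l\frac{S_l}{2^l\,l!}=\frac{\Gamma(V)}{4\pi}\Bigl([\omega^{3V}]\,e^{2J(\omega,\omega)}\prod_i2Q_i(\omega)+o(V^{-1/2})\Bigr).
$$
The coefficient on the right is $O(V^{-1/2})$.
\end{proposition}

\begin{proof}
Sequences which are $O(j^{-3/2})$ form a Banach algebra under convolution. So, if all coefficients of $J$ and of the $Q_i$ are replaced by their absolute values, Lemma \ref{edge} dominates $e^{2J}\prod2Q_i$ by $(1-\omega^\nu)^{-1/2}$ times a series in this algebra. The coefficient of $\omega^{3V}$ in this majorant is $O(V^{-1/2})$.

For $l\le V^{1/3}$, apply the second part of \eqref{agg} to each monomial. By the previous paragraph, the total error is $o(\Gamma(V)V^{-1/2})$. For $l>V^{1/3}$, the $l$-th term on either side is at most $C\,\Gamma(V)(C\log V)^l/l!$, and the sum of these terms is negligible.
\end{proof}

\subsection{The General Case}

Put $\Phi(x)=(2\widehat P(x))^n\exp\bigl(2\widehat\Delta(x,x)\bigr)$.

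\begin{proposition}\label{general}
For $t=-1$, and uniformly for $|t|\le t_0$,
$$
E_g^n(t)=\frac{\Gamma(X-\frac12)}{4\pi\sqrt{2\pi c}}\,A_0^{-X}\Bigl(\sum_{\epsilon^\nu=1}\epsilon^{-3X}\Phi(\epsilon x_0)+o(1)\Bigr).
$$
\end{proposition}

\begin{proof}
Let $G_X$ be $n!$ times the coefficient of $\lambda^Xy_1^n$ in $\mathcal G$. Apply Lemma \ref{airy} at every plain vertex. The result is again a sum over orbi-graphs, with new rules: a plain vertex carries $\langle\ \rangle_{h_v}$, each series at such a vertex is replaced by its transform composed with $\varphi$, and an edge between plain vertices carries $J$. We multiply each vertex by $A_0^{X_v}$. The \emph{defect} of a graph is $X$ minus the largest size of a plain vertex, or $X$ if there is none.

\emph{Step 1: defect zero.} These graphs have one vertex, and Proposition \ref{one} applies. We have $e^{2\beta(\omega,\omega)}=\omega\varphi'/\varphi$. By \eqref{sqrt}, this is asymptotic to $\sqrt{3/(2c)}\,(1-\omega)^{-1/2}$ at $\omega=1$. Singularity analysis gives
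$$
[\omega^{3X}]\,\frac{\omega\varphi'}{\varphi}\,\Phi(\varphi)=\frac1{\sqrt{2\pi cX}}\Bigl(\sum_{\epsilon^\nu=1}\epsilon^{-3X}\Phi(\epsilon x_0)+o(1)\Bigr).
$$
This is the asserted main term. We must show that the other graphs contribute $o(\Gamma(X-\frac12))$.

\emph{Step 2: a second parameter.} The weights of non-plain vertices may be singular at $t=-1$. In \eqref{krr}, replace $t$ by an independent variable $t'$ in the classes $f(\Omega_v)$ with $k_v\ge2$. Keep $t$ everywhere else, including the factors $R$ of the rigid nodes. Each such $f(\Omega_v)$ is a polynomial in $t'$ of degree at most $\operatorname{rank}\Omega_v\le2X_v$.

Lemma \ref{airy} affects only plain vertices. So the sum over all graphs whose plain vertices have prescribed sizes is a polynomial in $t'$ of degree at most $2X'$, where $X'$ is the total size of the other vertices. By Cauchy's estimate, its value at $t'=t$ is at most $C^{X'}$ times its maximum on $|t'|=1/2$. We may therefore take $|t'|=1/2$, at the cost of a factor $C^{X_v}$ for each non-plain vertex.

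\emph{Step 3: bounds for vertices.} For $|t'|=1/2$ and $\zeta^k=1$, the function $\log(f_\zeta(u)/f_\zeta(0))$ is uniformly bounded on $|u|\le1/(2k)$. Thus $|s_j(\zeta)|\le C\,j!\,(2k)^j$ for $j\ge1$. Also $\sum_{\zeta^k=1}|s_0(\zeta)|\le Ck$.

For a rigid edge between vertices of orders $k$ and $k'$, we have $|1-\eta\eta'|\ge4/(rr')$. The coefficient of $z^iz'^j$ in $R_N(\eta\eta',u)$ is therefore at most
\begin{equation}\label{rigid}
Ckk'\,(2k')^i(2k)^j\le C^{k+k'}\,i!\,j! .
\end{equation}
Rigid folded legs are similar. Put $\mathsf B_k(j)=C^k(Ck)^{2j}j!$. It follows that the coefficients of the series on legs and edges at non-plain vertices are bounded by a product of factors $\mathsf B_k(j)$, one for each half-edge.

Now let an edge join a plain vertex to one of order $k'\ge2$. The transform of $z^iP(z)$ is at most $C^{i+1}/i!$ near $\varphi(\mathbb D)$. By the first bound in \eqref{rigid}, the coefficient of $z'^j$ is a tame series whose supremum is at most $\mathsf B_{k'}(j)$, after enlarging $C$.

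At a non-plain vertex, convert the $\kappa$ classes to $\psi$ classes. If $K_k=\exp\sum\gamma_j\kappa_j$, this gives a factor $e^{\gamma_0(2h-2+m)}$ and adds $l\le3h-3+m$ points with weight $1/l!$. Each new point carries $z\bigl(1-\exp(-\sum_{j\ge1}\gamma_jz^j)\bigr)$, whose coefficients are also at most $\mathsf B_k(j)$. By \eqref{agg} and $j!\le(2j+1)!!$, the vertex and its factors $\mathsf B_k$, summed over all exponents, contribute at most
$$C^{k(2h+m)}\max_l\frac{(2h+m+l)!}{l!}\le C^{X_v}(2h+m)!,$$
where we used \eqref{hurw}. Now fix the size $V$ and the number $b$ of ordered half-edges belonging to edges, and sum over $k$, $h$, the labels and the legs. The legs are unordered, which divides by $(m-b)!$. By \eqref{hurw} again, the total is at most
\begin{equation}\label{nonplain}
C^V\max(2h+b)!\le C^V\sqrt{V!}\,.
\end{equation}

At a plain vertex of size $V$ all exponents are at most $3V$. By Lemma \ref{edge}, an edge between plain vertices of sizes $V$ and $V'$ contributes at most $C\sqrt{\log3V\,\log3V'}$. Together with \eqref{agg} and \eqref{nonplain}, this bounds the total weight of the vertices of either kind by
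$$\mathsf w(V,b)=C\,V!\,(C\log3V)^{b/2}.$$

\emph{Step 4: large defect.} Consider graphs with $s$ vertices of sizes $X_1,\dots,X_s$, having $b_1,\dots,b_s$ half-edges in edges. Put $b=\sum b_i$ and $M=X!/\prod X_i!$. There are at most $\sqrt{b!}$ pairings, so these graphs contribute at most
$$\frac{\sqrt{b!}}{s!}\prod_i\frac{\mathsf w(X_i,b_i)}{b_i!}.$$
By \eqref{hurw} we have $b_i-2\le X_i$. Multinomial coefficients increase with their entries, so $b!/\prod b_i!\le(b+1)^{2s}M$. Also $(b+1)^s/s!\le e^{b+1}$, and $\sum_jx^j/\sqrt{j!}\le\sqrt2\,e^{x^2}$. Summing over the $b_i$, we get the bound
\begin{equation}\label{comp}
X!\,M^{-1/2}\prod_i(3X_i)^{C}.
\end{equation}

Let the largest part be $X-\delta$, and fix a small $\theta>0$. For $\delta\le\theta X$ there are at most $(\delta+1)2^\delta$ compositions. They satisfy $M\ge(X/\delta)^\delta$ and $\prod(3X_i)^C\le(3X)^C3^{C\delta}$. So, for a fixed integer $D$, the range $D\le\delta\le\theta X$ contributes $O(X!\,X^{C-D/2})$, with $C$ independent of $D$.

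For $\delta>\theta X$, some subset of the parts has its sum in $[\theta X,(1-\theta)X]$, so $M\ge2^{\theta X}$. Also $M\ge s!$. This range contributes at most
$$X!\,2^{-\theta X/4}\sum_{s\le X}(3X/s)^{(C+1)s}\,s!^{-1/4}=X!\,2^{-\theta X/4+o(X)}.$$
Finally, if $\delta<D$ and the largest vertex is not plain, then \eqref{nonplain} improves \eqref{comp} by a factor $C^X/\sqrt{X!}$. So the graphs of defect at least $D$ are negligible once $D$ is large enough.

\emph{Step 5: bounded defect.} Let the defect be $\delta$, with $1\le\delta<D$. Delete the loops at the large plain vertex and forget its genus. Only finitely many graphs remain. Evaluate the small vertices of each. By Lemma \ref{edge} and Step 3, this leaves a finite linear combination of products of tame series at the large vertex. By Proposition \ref{one}, restoring the loops gives $O(\Gamma(X-\delta-\frac12))$, which is negligible.

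This proves the formula for $G_X$, which equals $E_g^n$ if $n\ge1$. If $n=0$, Theorem \ref{main} has further terms $G_{X/m}(t^m)$ with $m\ge2$. For $|t|=1/2$, the argument leading to the left-hand side of \eqref{nonplain} also applies to the original weights with $k=1$. With Step 4 it gives $|G_V|\le C^VV!$ there. As $G_V$ is a polynomial of degree at most $2V$, a bound of the same form holds for $|t|\le1$. So these terms are negligible too.
\end{proof}

\subsection{The Proofs of Theorems \ref{sign} and \ref{forms}}

\begin{proof}[Proof of Theorem \ref{sign}]
By the Hodge index theorem, the signature is $E_g^n(-1)$. At $t=-1$ we have $2\widehat P(x_0)=2\xi_0$ and $c=\xi_0^2|T''(\xi_0)|/T_0$. With $u=z+z'$,
$$\Delta=\frac1u-\frac12\coth\frac u2=-\sum_{j\ge1}\frac{B_{2j}}{(2j)!}u^{2j-1}.$$
The transform of $u^m$, evaluated at $(x,x)$, is
$$\sum_i\binom mi\frac{x^{2m+2}}{(2i+1)!!\,(2m-2i+1)!!}=\frac{2^{3m+1}\,m!}{(2m+2)!}\,x^{2m+2}.$$
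Hence $2\widehat\Delta(x_0,x_0)=-\sum_jB_{2j}(4\xi_0)^{4j}/(4j\,(4j)!)$, and $\Phi(\epsilon x_0)=\epsilon^n\Phi(x_0)$. Since $3X-n=2d$ is divisible by $4$, the sum in Proposition \ref{general} equals $4\Phi(x_0)$. This gives the stated constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
For $\nu=2$ the sum in Proposition \ref{general} is $2\Phi(x_0)$. Put
$$\rho=-\frac{i}{A_0},\qquad C_n=\frac{i^{-n}\,\Phi(x_0)}{2\pi\sqrt{2\pi c}}.$$
Since $i^{X+n}=(-1)^d$, we obtain
\begin{equation}\label{unif}
\sum_p(-1)^{d-p}\chi^p\,t^p=\Gamma(X-\tfrac12)\,\rho(t)^X\bigl(C_n(t)+o(1)\bigr),
\end{equation}
uniformly for $|t|\le t_0$. For real $t$ the function $A$ is odd with real coefficients, so $x_0$ stays purely imaginary. Thus $\rho$ and $C_n$ are real. At $t=0$ we have $\rho=5/72$ and $2\widehat P(x_0)=6i$, so $C_n(0)>0$.

At $t=0$ we also have $\partial_ts_j(1)=-1$ for all $j$. Therefore
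$$\partial_t\log Y=\frac{e^{2z}}{e^z-1}-\frac1z,\qquad\partial_t(zY)=e^{49z/24}-Y.$$
As $\widehat Y(x_0)=0$, this gives $dA_0/dt=\frac27i\sqrt{12}\,\sin\frac{7\pi}3=\frac67i$. Hence $\rho'(0)/\rho(0)=5/84$.

Part i) follows from \eqref{unif} and Cauchy's formula on $|t|=1/X$. For part ii), write $\log\rho=\sum\rho_jt^j$, with real $\rho_j$ and $\rho_1>0$. For small $\tau>0$,
$$
\log\rho(\tau)-\log|\rho(\tau e^{i\theta})|=\sum_j\rho_j\tau^j(1-\cos j\theta)\ge\tfrac12\rho_1\tau(1-\cos\theta).
$$
Near $\theta=0$,
$$X\log\frac{\rho(\tau e^{i\theta})}{\rho(\tau)}-ip\theta=-\tfrac12X\tau\ell'(\tau)\theta^2+O(X\tau|\theta|^3).$$
Choose $\varepsilon$ so small that these estimates hold whenever $p\le\varepsilon g$. Then $X\tau$ is comparable to $p$, so it tends to infinity. Apply Cauchy's formula to \eqref{unif} on $|t|=\tau$, and rescale $\theta$ by $\sqrt{X\tau}$. Dominated convergence gives ii).

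Every sequence of pairs $(g,p)$ with $g\to\infty$ and $p\le\varepsilon g$ has a subsequence covered by i) or ii). This proves the last assertion.
\end{proof}

\end{document}
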